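# Hydrodynamics of Monolayer Domains with Arbitrary Viscosity Contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coexisting monolayer phases generally differ in viscosity, but the theory of boundary motion with dissipation in both film and subfluid has required their viscosities to be equal. That restriction is removed here. For domains of any shape, the flow is reduced to integral equations on the boundary alone, with $O(\ln^2\epsilon)$ unknown functions giving relative error $\epsilon$. The growth rates of a straight boundary are found in closed form for all viscosities and depths. Those of a circle follow from a convergent matrix formula with two-sided error bounds. On a deep subfluid, replacing both viscosities by their mean is proved to change the rates of a straight boundary by less than 3.3%. The exact solution also extends to compressible phases, where a freely compressible gas raises the subfluid-dominated mobility by the factor $1+\pi/8$.

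## I. Introduction and Experimental Background

Monolayers and lipid bilayers often separate into fluid domains with sharp edges. A distorted domain relaxes at a rate set by its line tension and by viscous losses in the film and the adjoining water. Relaxation and flicker experiments are therefore used to measure both line tensions and film viscosities [1,2]. Since the two phases differ in density or composition, there is no reason for them to be equally viscous.

The theory behind these measurements allows for such a difference only in special cases. Lubensky and Goldstein [3] expressed the velocity of a domain of any shape as a boundary integral. They assumed equal viscosities, pointed out that their construction fails otherwise, and named compressibility as a further omission. The growth rates of a circle that include both sources of dissipation [2–4] likewise contain a single film viscosity. The nonlinear theory of Alexander *et al.* [5], recently shown to be well posed [6], treats both phases as inviscid.

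Unequal viscosities can be handled when the subfluid is ignored [1,7] or replaced by a local friction [8]. With the true nonlocal drag, axisymmetric flows of a viscous film next to a bare surface have been analyzed [9]. The work closest to ours concerns the translation of a circular domain. Fujitani [10] derived an integral equation for this problem. Tani and Fujitani [11] solved it as a power series in the contrast and left the convergence of the series open. To our knowledge, there is no corresponding solution for changes of shape, even for a straight boundary.

In this paper we provide one. Section II gives a boundary integral formulation for arbitrary shapes and viscosities. Section III treats the line and the circle, and settles the convergence question of Ref. [11]. Section IV examines deep and thin subfluids, Section V adds compressibility, and Section VI discusses what remains open.

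## II. General Formulation

### A. The Model and a Variational Principle

An incompressible film lies in the plane $z=0$, over a subfluid of viscosity $\eta'$ and depth $d$. There is no slip at the film or the bottom, and inertia is neglected. The film viscosity $\eta(\mathbf r)$ equals $\eta_1>0$ in a bounded region $\Omega$ and $\eta_2>0$ outside it. We write
$$\Delta=\eta_1-\eta_2,\qquad \eta_{\min}=\min(\eta_1,\eta_2).$$
The boundary $\mathcal C$ is smooth and may have several components. Its outward normal is $\mathbf n$ and its tangent is $\mathbf t=\mathbf n^\perp$, where $\perp$ denotes counterclockwise rotation by $\pi/2$. It moves with the fluid and exerts on it a smooth force $\mathbf f$ per unit length. This force is minus the functional derivative of an energy $\mathcal E$, which may include dipolar terms [3].

A Fourier component of the film velocity $\mathbf u$ extends into the subfluid as $\sinh q(z+d)/\sinh qd$, at constant pressure. It therefore feels the drag $-\eta' q\coth(qd)\,\hat{\mathbf u}$ [3]. Define
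$$N(q)=\frac{\coth qd}{q},\qquad Z_i(q)=\eta_i+\eta'N(q),\tag{1}$$
and let $N$ also denote the operator with this symbol. In each phase,
$$\eta_i\nabla^2\mathbf u+\eta'N\nabla^2\mathbf u=\nabla p,\qquad \nabla\cdot\mathbf u=0.\tag{2}$$
On $\mathcal C$ the velocity is continuous and $[\boldsymbol\sigma\cdot\mathbf n]=\mathbf f$. Here $\boldsymbol\sigma=-p\mathsf I+2\eta\mathsf e$, $\mathsf e$ is the rate of strain, and brackets denote the inner value minus the outer one. For a bilayer between two deep fluids, $\eta'$ is the sum of their viscosities.

A flow $\mathbf v$ with vorticity $\omega$ dissipates energy at the rate
$$D[\mathbf v]=\int 2\eta\,\mathsf e:\mathsf e\;d^2r+\eta'\int\omega N\omega\;d^2r.\tag{3}$$
Let $D(\cdot,\cdot)$ be the associated bilinear form. The equations of motion state that $D(\mathbf u,\mathbf v)=\oint\mathbf f\cdot\mathbf v\,ds$ for every incompressible $\mathbf v$ of finite dissipation. By the trace and Lax–Milgram theorems they have a unique solution, which attains the maximum in
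$$P\equiv D[\mathbf u]=\max_{\mathbf v}\Big\{2\oint\mathbf f\cdot\mathbf v\,ds-D[\mathbf v]\Big\}.\tag{4}$$
We shall also use the identity, valid for incompressible flow over the whole plane,
$$\int2\,\mathsf e:\mathsf e\;d^2r=\int\omega^2\,d^2r.\tag{5}$$

### B. Reduction of the Subfluid to Finitely Many Modes

The obstacle to a boundary formulation is that $N$ couples the interior of one phase to the interior of the other. We remove it by approximating $N$ with a rational function, a device familiar from numerical work on unbounded domains [12]. For finite $d$,
$$N(q)=\frac1{q^2d}+\frac2d\sum_{l=1}^\infty\frac1{q^2+(l\pi/d)^2}.\tag{6}$$
Group the terms into octaves $2^j\le l<2^{j+1}$ and keep the first $M_2$ octaves. In any octave with more than $M_1$ terms, replace the sum by its $M_1$-point Gauss rule in the variable $(l\pi/d)^2$. The result is
$$N_M(q)=\sum_{j=0}^{M}\frac{W_j}{q^2+\lambda_j},\qquad M\le M_1M_2,\tag{7}$$
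where $\lambda_0=0$, $W_0=1/d$, and all other $\lambda_j$ and $W_j$ are positive.

Let $D_M$ and $\mathbf u_M$ be the dissipation and the flow with $N_M$ in place of $N$. Appendix A shows that
$$0\le D-D_M\le\epsilon D,\qquad \epsilon=\max\Big(\frac4{9^{M_1}},\ \frac{4\eta'd}{\pi^2\eta_{\min}2^{M_2}}\Big).\tag{8}$$
Now $D(\mathbf u-\mathbf u_M,\mathbf v)=-(D-D_M)(\mathbf u_M,\mathbf v)$. Taking $\mathbf v=\mathbf u-\mathbf u_M$ and using the Schwarz inequality gives $D[\mathbf u-\mathbf u_M]\le\epsilon^2D[\mathbf u_M]$. Hence, for $\epsilon<1$,
$$D[\mathbf u-\mathbf u_M]^{1/2}\le\frac{\epsilon}{1-\epsilon}\,D[\mathbf u]^{1/2}.\tag{9}$$
This bound does not depend on the force or on the shape, size or number of the domains.

### C. A Boundary Integral Formulation

We now reduce the problem for $\mathbf u_M$ exactly to $\mathcal C$, dropping the subscript on $\mathbf u$. Let $\phi_0$ be the stream function, so that $\mathbf u=-(\nabla\phi_0)^\perp$, and introduce fields $\phi_j$ satisfying
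$$(\lambda_j-\nabla^2)\phi_j=\omega$$
in the whole plane. Since $\nabla^2\mathbf u=(\nabla\omega)^\perp$, Eq. (2) becomes
$$\nabla p=(\nabla H)^\perp,\qquad H\equiv\eta\,\omega+\eta'\sum_jW_j\phi_j.\tag{10}$$
These are the Cauchy–Riemann equations. Thus $H+ip$ is an analytic function of $\zeta=x+iy$ in each phase.

Its jump follows from the traction, which for incompressible flow can be written as
$$\boldsymbol\sigma\cdot\mathbf n=-p\,\mathbf n+\eta\omega\,\mathbf t+2\eta\,(\partial_s\mathbf u)^\perp.\tag{11}$$
The $\phi_j$ and $\partial_s\mathbf u$ are continuous across $\mathcal C$, so
$$[H]=\mathbf f\cdot\mathbf t-2\Delta\,\mathbf n\cdot\partial_s\mathbf u,\qquad [p]=-\mathbf f\cdot\mathbf n-2\Delta\,\mathbf t\cdot\partial_s\mathbf u .$$
With $f=f_x+if_y$ and $u=u_x+iu_y$, the Plemelj formulas give
$$H+ip=\frac1{2\pi i}\oint\frac{f-2i\Delta\,\partial_su}{\zeta(s)-\zeta}\,ds.\tag{12}$$

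Next collect the $\phi_j$ into a vector $\Phi$, and put $Y=\Phi-(Hd/\eta')\,e_0$ with $e_0=(1,0,\dots,0)$. Equation (10) gives $\eta\omega=-\eta'\sum_jW_jY_j$. Because $H$ is harmonic, in phase $i$ we have
$$\nabla^2Y=\mathsf A_iY,\qquad(\mathsf A_i)_{jl}=\lambda_j\delta_{jl}+\frac{\eta'}{\eta_i}W_l.\tag{13}$$
The constant matrix $\mathsf A_i$ is symmetric and positive definite in the inner product with weights $W_j$. Each eigencomponent of $Y$ therefore obeys a modified Helmholtz equation and can be written as a single-layer potential. In phase $i$,
$$\Phi^{(i)}(\mathbf r)=\frac{d}{\eta'}H(\mathbf r)\,e_0+\frac1{2\pi}\oint K_0\big(\mathsf A_i^{1/2}|\mathbf r-\mathbf r(s)|\big)\,\rho_i(s)\,ds,\tag{14}$$
where $K_0$ is a modified Bessel function. The densities $\rho_1,\rho_2$ and the boundary velocity are fixed by requiring, on $\mathcal C$,
$$\boxed{\ \Phi^{(1)}=\Phi^{(2)},\qquad\partial_n\Phi^{(1)}=\partial_n\Phi^{(2)},\qquad\mathbf u=-(\nabla\phi_0)^\perp.\ }\tag{15}$$

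Equations (12), (14) and (15) are the law of motion for unequal viscosities. They are $2M+4$ linear equations for $2M+4$ scalar functions on $\mathcal C$. Appendix B proves that they have exactly one smooth solution, and that it gives $\mathbf u_M$. For every $M$ the motion conserves area and is a gradient flow, with $d\mathcal E/dt=-D_M[\mathbf u_M]$. By Eq. (8), the number of modes required for accuracy $\epsilon$ is
$$M=O\Big(\ln\frac1\epsilon\;\ln\frac{\eta'd}{\eta_{\min}\epsilon}\Big).$$

An infinite subfluid is covered as well. With subscripts labeling the depth and $|\Omega|$ the area of $\Omega$, Appendix A gives
$$D_\infty[\mathbf u_\infty-\mathbf u_d]\le\frac1{\pi\eta'd}\Big(\oint|\mathbf f|\,ds\Big)^2+\frac{\Delta^2|\Omega|\,P_\infty}{\pi\eta'\eta_1d^3}.\tag{16}$$
For a given domain and force, choosing $d\propto\epsilon^{-2}$ preserves the count $M=O(\ln^2\epsilon)$.

## III. Linear Stability

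For the line and the circle we can work with the exact kernel $N$. A uniform normal force does no work on an incompressible flow, whatever the shape of the boundary. To first order, the force may therefore be applied on the unperturbed curve. We define the mobility $\mu$ as the ratio of normal velocity to normal force in a given mode. A line tension $\gamma$ then produces the relaxation rate $\gamma k^2\mu(k)$ on a line, and $\gamma(n^2-1)\mu_n/R^2$ on a circle of radius $R$.

### A. Stability about a Line

Let phase 1 fill $y>0$, and apply the force $f\cos kx\,\mathbf e_y$ with $k>0$. Measure lengths in units of $1/k$ and write
$$\mathbf u=\big(-u_t(y)\sin x,\ u_n(y)\cos x\big).$$
The vorticity is $-w\sin x$ and the divergence is $\vartheta\cos x$, where $w=u_n-u_t'$ and $\vartheta=u_n'-u_t$. At present $\vartheta=0$, but we keep it in the next two identities for use in Section V.

For the traceless part of $\mathsf e$, twice the $x$-average of $2\,\mathsf e:\mathsf e$ is
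$$(u_t+u_n')^2+(u_t'+u_n)^2=w^2+\vartheta^2+4(u_tu_n)'.\tag{17}$$
The boundary values $U=u_n(0)+u_t(0)$ and $V=u_n(0)-u_t(0)$ are
$$U=\langle e_1,w-\vartheta\rangle,\qquad V=\langle e_2,w+\vartheta\rangle.\tag{18}$$
Here $e_1$ and $e_2$ are the restrictions of $e^{-|y|}$ to $y>0$ and $y<0$, and the brackets denote the $L^2$ product.

Since $4u_t(0)u_n(0)=U^2-V^2$, principle (4), applied per wavelength, requires $w\in L^2$ to maximize
$$\frac fk(U+V)-\langle w,Tw\rangle+\Delta(U^2-V^2),\qquad T=\eta(y)+\eta'N.\tag{19}$$
On $e^{ipy}$ the operator $N$ acts as $N(k\sqrt{1+p^2})$. The maximizer satisfies
$$Tw=g_1e_1+g_2e_2,\qquad g_1=\frac f{2k}+\Delta U,\qquad g_2=\frac f{2k}-\Delta V.\tag{20}$$
Thus $(U,V)^{\mathsf T}=\mathsf S\,(g_1,g_2)^{\mathsf T}$ with $S_{ij}=\langle e_i,T^{-1}e_j\rangle$. Solving these two equations for $\mu=(U+V)/2f$ gives
$$\mu=\frac1{4k}\,\frac{S_{11}+2S_{12}+S_{22}}{(1-\Delta S_{11})(1+\Delta S_{22})+\Delta^2S_{12}^2}.\tag{21}$$

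The operator $T$ is nonlocal and has a discontinuous coefficient. Because $Z_1-Z_2$ is constant, however, Eq. (20) can be solved by a single Wiener–Hopf factorization [13]. (The same method solves the related problem of edge modes in a conducting sheet [14].) The result, derived in Appendix C, is
$$\mathsf S=\frac1{2\Delta}\begin{pmatrix}1-e^{-\ell}&m\\ m&e^{\ell}-1\end{pmatrix},\tag{22}$$
where
$$\begin{pmatrix}\ell\\ m\end{pmatrix}=\frac2\pi\int_0^{\pi/2}\begin{pmatrix}1\\ \cos2\theta\end{pmatrix}\ln\frac{Z_1(k\sec\theta)}{Z_2(k\sec\theta)}\,d\theta .\tag{23}$$
Substitution in Eq. (21) yields
$$\boxed{\ \mu(k)=\frac{\sinh\ell+m}{k\,(\eta_1-\eta_2)\,(2+2\cosh\ell+m^2)}.\ }\tag{24}$$
This formula is exact for all viscosities, wavelengths and depths, including $d=\infty$.

It contains both previously known cases. As $\Delta\to0$ it becomes the equal-viscosity mobility
$$\bar\mu(k)=\frac1{\pi k}\int_0^{\pi/2}\frac{\cos^2\theta\;d\theta}{Z(k\sec\theta)}.\tag{25}$$
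For $\eta'=0$ we have $\ell=\ln(\eta_1/\eta_2)$ and $m=0$, so that $\mu=1/[2k(\eta_1+\eta_2)]$.

### B. Stability about a Circle

Now apply the force $f\cos n\theta\,\mathbf e_r$ with $n\ge1$, and measure lengths in units of $R$. Write the vorticity as $\sin n\theta\int_0^\infty\tilde w(q)J_n(qr)\,q\,dq$, and define the moments
$$X_j=\int_0^\infty\tilde w(q)J_{\nu_j}(q)\,dq,\qquad\nu_j=n+2j-1,\quad j\ge0.\tag{26}$$
The radial velocity at the boundary has amplitude $n\int\tilde wJ_n\,dq/q=(X_0+X_1)/2$. Appendix D shows that the same moments diagonalize the dissipation inside the domain:
$$\int_{r<1}2\,\mathsf e:\mathsf e\;d^2r=\pi\sum_{j\ge0}c_jX_j^2,\qquad c_j=\begin{cases}\nu_j,&j=0,1,\\2\nu_j,&j\ge2.\end{cases}\tag{27}$$
By Eqs. (4) and (5), $\tilde w$ therefore maximizes
$$Rf(X_0+X_1)-\int_0^\infty Z_2(q/R)\,\tilde w^2q\,dq-\Delta\sum_jc_jX_j^2 .$$
With $h=(1,1,0,0,\dots)^{\mathsf T}$, the condition for a maximum is
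$$qZ_2\tilde w=\sum_j\big(\tfrac12Rfh_j-\Delta c_jX_j\big)J_{\nu_j}.$$
Taking moments, and writing $\mathsf C=\mathrm{diag}(c_j)$, we obtain
$$\boxed{\ \mu_n=\frac R4\,h^{\mathsf T}(\mathsf I+\Delta\,\mathsf{GC})^{-1}\mathsf G\,h,\qquad G_{jl}=\int_0^\infty\frac{J_{\nu_j}(q)\,J_{\nu_l}(q)\,dq}{\eta_2q+\eta'R\coth(qd/R)}.\ }\tag{28}$$

This formula means the limit of the values $\mu_n^{(L)}$ obtained from the leading $L\times L$ blocks, $L\ge2$. Appendix D proves that they converge monotonically for every contrast, and that
$$\frac{\eta_2}{\eta_1}\,\Delta\,\tau_L\ \le\ \mu_n^{(L)}-\mu_n\ \le\ \Delta\,\tau_L,\qquad\tau_L=\frac1{Rf^2}\sum_{j\ge L}c_jX_j^2,\tag{29}$$
where the $X_j$ are those of the known truncated solution.

For $\Delta=0$, Eq. (28) reduces to the integral of Refs. [3,4]. For $\eta'=0$ and $n\ge2$, $\mathsf G$ is diagonal and $\mu_n=nR/[2(n^2-1)(\eta_1+\eta_2)]$, as in Ref. [1].

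The mode $n=1$ describes translation, with drag coefficient $\Gamma=\pi R/\mu_1$. Tani and Fujitani [11] expanded $\Gamma$ in powers of $\xi=1-\eta_2/\eta_1$ at fixed $\eta_2$, and asked whether the series is convergent or only asymptotic. Appendix D shows that its coefficients are nonnegative and that it converges absolutely for $|\xi|\le1$.

## IV. Limiting Cases

### A. Infinite Subfluid

Put $b_i=\eta_ik/\eta'$. The ratio in Eq. (23) is now $(b_1+\cos\theta)/(b_2+\cos\theta)$. Define
$$\tau(b)=\int_0^{\pi/2}\frac{d\theta}{b+\cos\theta}=\frac{\operatorname{arccosh}(1/b)}{\sqrt{1-b^2}},$$
continued analytically to $b\ge1$. Differentiating $\ell$ with respect to $b_1$, and integrating by parts in $m$, we find
$$\ell=\frac2\pi\int_{b_2}^{b_1}\tau(b)\,db,\qquad m=\Big[\frac{2b}\pi\big\{1-(1-b^2)\tau(b)\big\}-b^2\Big]_{b_2}^{b_1}.\tag{30}$$

It is natural to read the single viscosity of the earlier theory as the mean $\bar\eta=(\eta_1+\eta_2)/2$. The error of this rule can be bounded uniformly. By Eq. (4), $1/(k\mu)$ is the least dissipation among flows with $u_n(0)=1$.

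The minimizer for the uniform viscosity $\bar\eta$ has $u_n$ even in $y$. It dissipates the same amount in the two-phase film, so $\mu\ge\bar\mu$, where $\bar\mu$ is Eq. (25) evaluated at $\bar\eta$.

In the other direction, the minimum of a sum is at least the sum of the minima. The film alone contributes at least $2(\eta_1+\eta_2)$, by the case $\eta'=0$ of Eq. (24). The subfluid alone contributes at least $\pi\eta'/k$, by the Schwarz inequality applied in Fourier space to $u_n(0)=\frac12\langle e^{-|y|},w\rangle$. Combining these facts with an estimate of $\bar\mu$ from Appendix C gives
$$\bar\mu\ \le\ \mu\ \le\ \frac1{\pi\eta'+2k(\eta_1+\eta_2)}\ <\ 1.033\,\bar\mu .\tag{31}$$
The mean-viscosity rule is thus accurate to 3.3% at every wavelength and every contrast.

On a circle the two phases no longer enter symmetrically. When both viscosities are small compared with $\eta'R/n$, Appendix D gives
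$$\mu_n=\frac{4n^2}{\pi\eta'(4n^2-1)}-\frac{n\,[\beta_n\eta_1+(1-\beta_n)\eta_2]}{2\eta'^2R}+o(\eta_1+\eta_2),\tag{32}$$
with
$$\beta_n=\frac4{\pi^2}\Big[\sum_{j=1}^n\frac1{(2j-1)^2}-\frac{4n}{(4n^2-1)^2}\Big].\tag{33}$$
The interior has weight $\beta_1\approx0.225$ in translation and $\beta_2\approx0.436$ in the elliptical mode. As $n\to\infty$, $\beta_n\to1/2$.

### B. Thin Subfluid

In the lubrication approximation, $N=1/(q^2d)$. Define $\alpha_i>0$ by $\sinh^2\alpha_i=\eta_ik^2d/\eta'$. The factorization
$$\sinh^2\alpha+\cos^2\theta=\tfrac14e^{2\alpha}\,|1+e^{-2\alpha+2i\theta}|^2$$
gives $\ell=2(\alpha_1-\alpha_2)$ and $m=e^{-2\alpha_1}-e^{-2\alpha_2}$. With $\alpha_\pm=\alpha_1\pm\alpha_2$,
$$\mu=\frac{kd}{2\eta'}\;\frac{\cosh\alpha_--e^{-\alpha_+}}{\sinh\alpha_+\,\big(\cosh^2\alpha_-+e^{-2\alpha_+}\sinh^2\alpha_-\big)}.\tag{34}$$
For equal viscosities this is $(kd/2\eta')(1-\tanh\alpha)$, the result of Ref. [3].

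For long waves, the second factor in Eq. (34) is $1-2\alpha_1\alpha_2/(\alpha_1+\alpha_2)+\cdots$. The leading correction therefore involves the harmonic mean of $\sqrt{\eta_1}$ and $\sqrt{\eta_2}$, and is controlled by the less viscous phase. Deep and shallow troughs probe different combinations of the two viscosities.

## V. Motion of a Boundary between Compressible Phases

The solution for the line extends to phases with finite dilatational viscosities $\kappa_i$, provided the surface stays flat and no mass crosses the boundary. The film now dissipates through the traceless part of $\mathsf e$ and through an additional term $\kappa_i(\nabla\cdot\mathbf u)^2$.

We take the subfluid to be deep. The horizontal velocity of an irrotational surface mode then extends downward as $(1+qz)e^{qz}$, so this mode feels twice the drag of a solenoidal one [15]. By reflection symmetry, the subfluid does not couple the two kinds of mode.

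By Eq. (17), the functional (19) acquires just one new term,
$$-\langle\vartheta,T^\ast\vartheta\rangle,\qquad T^\ast=\eta(y)+\kappa(y)+2\eta'N,$$
with $U$ and $V$ given by Eq. (18). Variation of $w$ reproduces Eq. (20), and variation of $\vartheta$ gives $T^\ast\vartheta=-g_1e_1+g_2e_2$.

This is a second copy of the problem already solved. Let $\mathsf S^\ast$ be the matrix (22) computed from $Z_i^\ast=\eta_i+\kappa_i+2\eta'/q$, with $Z_1^\ast-Z_2^\ast$ in place of $\Delta$. The exact mobility is then Eq. (21), still with $\Delta=\eta_1-\eta_2$, after the replacement
$$\mathsf S\ \to\ \begin{pmatrix}S_{11}+S^\ast_{11}&S_{12}-S^\ast_{12}\\S_{12}-S^\ast_{12}&S_{22}+S^\ast_{22}\end{pmatrix}.\tag{35}$$
A compression modulus $E_i$ is included by a Laplace transform in time, which replaces $\kappa_i$ by $\kappa_i+E_i/s$ for transform variable $s>0$.

As an example, consider an incompressible liquid ($\kappa_1\to\infty$) beside a gas that offers no resistance ($\eta_2,\kappa_2,E_2\to0$). Then $S^\ast_{11}$ and $S^\ast_{12}$ vanish. Since the average of $\ln\cos\theta$ is $-\ln2$, we have $S^\ast_{22}\to k/2\eta'$. When the subfluid dominates ($\eta_1k\ll\eta'$),
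$$\mu\to\frac1{\pi\eta'}\Big(1+\frac\pi8\Big).\tag{36}$$
In this limit, an analysis that treated the gas as incompressible would overestimate the line tension by 39%.

## VI. Discussion

Equations (12), (14) and (15) extend the boundary description of Ref. [3] to unequal viscosities, with the error bound (9). Equations (24) and (28) give the corresponding growth rates without approximation. On a deep subfluid, the two effects omitted from the earlier theory differ greatly in importance for a straight boundary. Viscosity contrast is absorbed to within a few percent by using the mean viscosity, whereas compressibility can change the leading term.

Several questions remain. Our error bounds concern the velocity of a given configuration, and we have not studied well-posedness or the accumulation of error in time. No numerical calculations have been made, so the conditioning of a discretized form of Eq. (15) is untested. The bound (31) and the compressible solution apply to straight boundaries only. Thermal noise and the exchange of molecules between phases lie outside the model.

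## Appendix A: Error Estimates

*Quadrature.* One octave of Eq. (6) has the form $I=\int d\sigma(\lambda)/(q^2+\lambda)$, where $\sigma$ is a positive measure on an interval $[\Lambda,4\Lambda]$. Its Gauss rule has positive weights and nodes in that interval, and is exact through degree $2M_1-1$.

Let $Q$ be any polynomial of degree $M_1$ with $Q(-q^2)=1$. Then $(1-Q^2)/(q^2+\lambda)$ is a polynomial that is integrated exactly. The error in $I$ therefore equals the error for $Q^2/(q^2+\lambda)$.

Choosing $Q$ to vanish at the nodes shows that the rule underestimates $I$. Choosing $Q$ to be the rescaled Chebyshev polynomial of the interval gives $|Q|\le1/T_{M_1}(5/3)\le2\cdot3^{-M_1}$ there. Hence the error is at most $4\cdot9^{-M_1}I$.

The discarded octaves sum to at most $4d/(\pi^22^{M_2})$. By Eq. (5), $\eta_{\min}\int\omega^2$ does not exceed the first term of Eq. (3). Equation (8) follows.

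*Infinite depth.* Since $D_\infty\le D_d$, we have $P_d\le P_\infty$ and
$$D_\infty[\mathbf u_\infty-\mathbf u_d]=P_\infty-2P_d+D_\infty[\mathbf u_d]\le P_\infty-P_d.$$
Use the convention $\hat{\mathbf u}=\int\mathbf u\,e^{-i\mathbf q\cdot\mathbf r}d^2r$, and let $\hat{\mathbf g}=\eta'q\coth(qd)\,\hat{\mathbf u}_d$. Fields of finite $D_d$ are dense among those of finite $D_\infty$, so $P_\infty=\sup_{\mathbf v} D_d(\mathbf u_d,\mathbf v)^2/D_\infty[\mathbf v]$. The Schwarz inequality then gives
$$P_\infty\le P_d+\int\frac{d^2q}{(2\pi)^2}\,\frac{1-\tanh qd}{\eta'q}\,|\hat{\mathbf g}|^2.$$

The flow $\mathbf u_d$ is that of a uniform film of viscosity $\eta_2$ driven by $\mathbf F=\mathbf f\delta_{\mathcal C}+\nabla\cdot(2\Delta\,1_\Omega\,\mathsf e)$. Consequently
$$|\hat{\mathbf g}|\le|\hat{\mathbf F}|\le\oint|\mathbf f|\,ds+q|\Delta|\,(2|\Omega|P_d/\eta_1)^{1/2}.$$
Using $(a+b)^2\le2a^2+2b^2$ and $1-\tanh x\le2e^{-2x}$, we obtain Eq. (16).

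## Appendix B: Solvability of the Boundary Equations

*Existence.* The flow $\mathbf u_M$ lies in $H^1$. Its drag is $-\eta'\sum_jW_j(\mathbf u-\mathbf v_j)$, where $\mathbf v_0=0$ and $(\lambda_j-\nabla^2)\mathbf v_j=\lambda_j\mathbf u$. This is a lower-order coupling of the two-phase Stokes equations to scalar elliptic equations. Standard regularity for transmission problems makes all fields smooth up to each side of $\mathcal C$.

Outside a large circle, $H$ is harmonic. It is also the sum of an $L^2$ function and a function with $L^2$ gradient. By the mean value property, $\nabla H$ is square integrable there, so $(H+ip)'=O(\zeta^{-2})$. We fix the free constants in $\phi_0$ and $p$ so that $H+ip$ vanishes at infinity. This justifies Eq. (12).

For $j\ge1$, $Y_j=\phi_j$ lies in $L^2$. So does $Y_0$, because $\eta\omega=-\eta'\sum_jW_jY_j$. The single-layer operator of the modified Helmholtz equation is invertible on a smooth curve, and its Dirichlet problem has a unique decaying solution [16]. Hence Eq. (14) holds with unique smooth densities. Each $\phi_j$ is locally $H^2$, which gives Eq. (15).

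*Uniqueness.* Given a smooth solution of Eqs. (12), (14) and (15), set $\omega=-(\eta'/\eta)\sum_jW_jY_j$. Equation (13) and the first two conditions in Eq. (15) show that $(\lambda_j-\nabla^2)\phi_j=\omega$ in the whole plane.

Thus $-(\nabla\phi_0)^\perp$ is a continuous incompressible flow with vorticity $\omega$, and it decays as $r^{-2}$. By the third condition, its boundary value is the $\mathbf u$ that appears in Eq. (12). Equations (10)–(12) then give the momentum and traction balances. The flow is therefore $\mathbf u_M$, and this determines the densities.

## Appendix C: Linear Stability Calculation for a Line

*The matrix $\mathsf S$.* Let $w_1(s)$ and $w_2(s)$ be the integrals of $w\,e^{-sy}$ over $y>0$ and $y<0$. Put $g(s)=g_1/(1+s)+g_2/(1-s)$. On the axis $s=ip$, Eq. (20) reads
$$Z_1w_1+Z_2w_2=g,$$
with $Z_i$ evaluated at $k\sqrt{1+p^2}$. Let $\mathcal R(p)=Z_1/Z_2$. Since $\Delta/Z_2=\mathcal R-1$, this equation is equivalent to
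$$\mathcal R\,(\Delta w_1-g)+(\Delta w_2+g)=0.\tag{C1}$$

The function $\mathcal R$ is smooth, even, and bounded above and below by positive constants. For $\operatorname{Re}s>0$ define
$$r(s)=\exp\Big[\frac s{2\pi}\int_{-\infty}^\infty\frac{\ln\mathcal R(p)}{p^2+s^2}\,dp\Big].$$
Then $\ln|r|^2$ is the Poisson integral of $\ln\mathcal R$. Hence $r$ and $1/r$ are bounded and analytic, and $r(ip)\,r(-ip)=\mathcal R(p)$. Now set
$$Q(s)=\frac{g_1}{r(1)(1+s)}+\frac{r(1)\,g_2}{1-s},$$
$$\Delta w_1=g-\frac{Q}{r(s)},\qquad\Delta w_2=r(-s)\,Q-g.$$

These functions satisfy Eq. (C1). The pole of $w_1$ at $s=1$ cancels, as does that of $w_2$ at $s=-1$, and each is $O(1/|s|)$ in its half-plane. By the Paley–Wiener theorem they are transforms of $L^2$ functions on the correct half-lines. The solution is unique because $T\ge\eta_{\min}$.

Since $\langle e_1,w\rangle=w_1(1)$ and $\langle e_2,w\rangle=w_2(-1)$, we find
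$$\Delta\langle e_1,w\rangle=\frac{1-r(1)^{-2}}2\,g_1-\frac{r'(1)}{r(1)}\,g_2,$$
$$\Delta\langle e_2,w\rangle=-\frac{r'(1)}{r(1)}\,g_1+\frac{r(1)^2-1}2\,g_2 .$$
The substitution $p=\tan\theta$ gives $r(1)^2=e^\ell$ and $r'(1)/r(1)=-m/2$. This proves Eq. (22).

*The last inequality in Eq. (31).* With $b=\bar\eta k/\eta'$, Eq. (25) reads
$$\pi\eta'\bar\mu=\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{b+\cos\theta}.$$
For any trial function $\chi(\theta)$, this integral is at least $(\int\chi\cos\theta)^2/\int\chi^2(b+\cos\theta)$. Optimizing over linear combinations of $\cos\theta$ and $1$ gives
$$\pi\eta'\bar\mu\ \ge\ \begin{pmatrix}\frac\pi4&1\end{pmatrix}\begin{pmatrix}\frac{\pi b}4+\frac23&b+\frac\pi4\\[2pt] b+\frac\pi4&\frac{\pi b}2+1\end{pmatrix}^{-1}\begin{pmatrix}\frac\pi4\\[2pt]1\end{pmatrix}.$$
This is equivalent to
$$\frac1{\eta'\bar\mu}\le\pi+4b+\frac{c\,b}{b+b_0},$$
where
$$c=\frac{32}{3\pi}-\pi<0.254,\qquad b_0=\frac{2/3-\pi^2/16}{\pi^3/32-\pi/4}>0.271.$$
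Finally, $(b+b_0)(\pi+4b)\ge b\,(\sqrt\pi+2\sqrt{b_0})^2>7.9\,b$. The last term above is therefore less than $0.033\,(\pi+4b)$, as required.

## Appendix D: Linear Stability Calculation for a Circle

*Dissipation in the disk.* Replace $\sin n\theta$ by $e^{in\theta}$, which doubles all quadratic integrals. For the resulting complex stream function,
$$2\,\mathsf e:\bar{\mathsf e}=\tfrac12\big(|E_+|^2+|E_-|^2\big),$$
$$E_\pm=(\partial_x\pm i\partial_y)^2\phi_0=e^{i(n\pm2)\theta}\int_0^\infty\tilde w\,J_{n\pm2}(qr)\,q\,dq .$$

We use two standard properties of the Zernike polynomials [17]; a related Bessel expansion was used for the rigid disk [18]. For each integer $l\ge0$, the functions $\sqrt{2\nu}\,R^l_{\nu-1}(r)$ with $\nu=l+1,l+3,\dots$ form an orthonormal basis of $L^2((0,1),r\,dr)$. Moreover,
$$\int_0^1R^l_{\nu-1}(r)J_l(qr)\,r\,dr=\pm J_\nu(q)/q.$$
Parseval's identity then gives
$$\int_0^1|E_-|^2r\,dr=\sum_{j\ge0}2\nu_jX_j^2,\qquad\int_0^1|E_+|^2r\,dr=\sum_{j\ge2}2\nu_jX_j^2.$$
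The first formula also holds for $n=1$, where $J_{-1}=-J_1$ and $\nu_0=0$. Averaging the two proves Eq. (27).

*Truncation.* Let $B=\pi\sum_{j\ge L}c_jX_j^2$ and $D_L=D-\Delta B$. Let $D_0$ be the dissipation of a uniform film of viscosity $\eta_2$. By Eq. (27), $D_L\ge(\eta_{\min}/\eta_2)D_0$. The truncated problem thus has a unique solution $\mathbf u_L$, bounded uniformly in $L$, with power $P_L=\pi Rf^2\mu_n^{(L)}$.

Since $D_L$ is monotone in $L$, so is $P_L$. The two weak equations give $P_L-P=\Delta B(\mathbf u,\mathbf u_L)$. This tends to zero, because $B[\mathbf u]$ is the tail of a convergent series.

Now put $\mathbf v=\mathbf u-\mathbf u_L$. Expanding $D[\mathbf v]$ gives
$$P_L-P=\Delta B[\mathbf u_L]-D[\mathbf v].$$
Also $D[\mathbf v]=-\Delta B(\mathbf u_L,\mathbf v)$ and $\eta_1B\le D$, so
$$0\le D[\mathbf v]\le\Delta^2B[\mathbf u_L]/\eta_1.$$
Together these prove Eq. (29).

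*The drag series.* The coefficient $\Gamma$ is the least dissipation among $n=1$ flows with $\mathbf u\cdot\mathbf n=\cos\theta$ on $\mathcal C$. Write such a flow as $\mathbf u_\ast+\mathbf v$, where $\mathbf u_\ast$ is a fixed flow equal to $\mathbf e_x$ in the disk and $\mathbf v\cdot\mathbf n=0$. Then
$$D=D_0[\mathbf u_\ast+\mathbf v]+\Delta\,I[\mathbf v],$$
where $I$ is the form (27). Relative to $D_0$, the form $\eta_2I$ is represented by a self-adjoint operator with spectrum in $[0,1]$. Minimizing over $\mathbf v$ and using $\Delta/\eta_2=\xi/(1-\xi)$, we obtain
$$\Gamma=D_0[\mathbf u_\ast]-\int\frac{d\sigma(t)}{1+t\Delta/\eta_2}=\Gamma\big|_{\xi=0}+\sum_{j\ge1}\xi^j\int t(1-t)^{j-1}d\sigma(t),$$
where $\sigma$ is a finite positive spectral measure on $[0,1]$. The coefficients in the sum are nonnegative and add up to at most the mass of $\sigma$. The series therefore converges absolutely for $|\xi|\le1$.

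*Small viscosities.* Scale both viscosities by $\delta$, so that $D=D_{\rm sub}+\delta D_{\rm film}$. At $\delta=0$ the solution $\mathbf u_0$ has $\tilde w=(nf/\eta')J_n/q$. Its film dissipation is finite, because $\int_0^\infty J_n^2\,dq/q=1/2n$. Equation (4) gives
$$P_0-\delta D_{\rm film}[\mathbf u_0]\ \le\ P_\delta=P_0-D_{\rm sub}[\mathbf u_\delta-\mathbf u_0]-\delta D_{\rm film}[\mathbf u_\delta].$$
Hence $\mathbf u_\delta\to\mathbf u_0$ in the norm of $D_{\rm sub}$, and $D_{\rm film}[\mathbf u_\delta]\le D_{\rm film}[\mathbf u_0]$. Lower semicontinuity then yields
$$P_\delta=P_0-\delta D_{\rm film}[\mathbf u_0]+o(\delta).$$

This is Eq. (32), with $\beta_n$ the fraction of $\int2\,\mathsf e:\mathsf e$ that lies in the disk for the flow $\mathbf u_0$. Since $\int_0^\infty J_{\nu_j}J_n\,dq/q=\pm2/[\pi(\nu_j^2-n^2)]$, Eq. (27) gives
$$\beta_n=\frac4{\pi^2}\sum_{j\ge0}\frac{c_j}{2\nu_j}\Big[\frac1{(2j-1)^2}-\frac1{(2n+2j-1)^2}\Big].$$
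The sum telescopes to Eq. (33).
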